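\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Tr{\operatorname{Tr}}
\def\coker{\operatorname{coker}}
\def\id{\operatorname{id}}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\fb{\mathfrak b}
\def\Fp{\overline{\mathbb F}_p}
\newcommand{\xra}[1]{\xrightarrow{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{assumptions}[equation]{Assumptions}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Descent of rigid modules]{Descent of Rigid Modules and the
Huneke--Wiegand Conjecture for a Class of Complete Intersections}
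\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a descent theorem for rigid modules in dimension one. Let $B$ be a complete
one-dimensional Cohen--Macaulay local algebra over its residue field $k$. Let $R$ be the
$B$-algebra obtained by pulling back either a finite map germ from the plane to itself or
the quotient map of a reflection group, of degree invertible in $k$. Then every rigid
torsion-free $R$-module with a rank is extended from $B$.

It follows that the Huneke--Wiegand conjecture holds, for modules of every rank, over all
complete intersections built from a plane curve by a sequence of such extensions. These
rings have unbounded codimension. In characteristic $0$ they include the fiber products of
any number of plane curves over a disc, and the rings of all complete intersection
numerical semigroups with at most five generators. The conjecture for arbitrary complete
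intersections is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is torsion in tensor products over a one-dimensional
Cohen--Macaulay local ring $R$. All modules are finitely generated. We say that an
$R$-module $M$ {\em has rank $r$} if $M_\fp \cong R_\fp^r$ for each minimal prime $\fp$;
over a domain, every module has a rank. We call $M$ {\em rigid} if $\Ext^1_R(M,M)=0$, and
we put $M^*=\Hom_R(M,R)$. Consider the following condition on $R$:
\begin{itemize}
\item[(HW)] If $M$ is a torsion-free module with a rank and $M\otimes_R M^*$ is
torsion-free, then $M$ is free.
\end{itemize}
For Gorenstein rings, (HW) says that rigid torsion-free modules with a rank are free; see
Lemma \ref{lem:length}.

Huneke and Wiegand \cite{HW} proved (HW) for hypersurfaces, and the conjecture named after
them asserts it for all one-dimensional Gorenstein domains. Counterexamples were recently
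found by Pham \cite{Pham} and by Christensen, Gerko and Iyengar \cite{CGI}. Their rings
are not complete intersections, and the complete intersection case is recorded as open in
\cite{CGI}.

The results closest to ours go beyond hypersurfaces by restricting the module.
Garc\'ia-S\'anchez and Leamer \cite{GSL} treat two-generated monomial ideals over complete
intersection numerical semigroup rings, by studying how such ideals behave under gluing.
Celikbas \cite{Celikbas} treats modules of finite projective dimension over a deformation
of codimension one, and Celikbas, Le, Matsui and Sadeghi \cite{CLMS} treat two-periodic
modules. The conjecture is proved in \cite{CGI} for ideals in equicharacteristic
Gorenstein domains of embedding dimension at most three, and in \cite{GJO} for monomial
ideals of symmetric numerical semigroups of multiplicity at most nine.

We allow all modules and all codimensions, and restrict instead the shape of the
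equations. Let $k$ be a field and $B$ a complete one-dimensional Cohen--Macaulay local
$k$-algebra with residue field $k$. Let $\pi_1,\dots,\pi_m\in k[x_1,\dots,x_m]$ be
polynomials that form a system of parameters of $k[[x_1,\dots,x_m]]$, of colength $e$. For
any $b_1,\dots,b_m$ in the maximal ideal $\fm_B$, the ring
\begin{equation}\label{E:R}
R = B[[x_1,\dots,x_m]]/(\pi_1-b_1,\dots,\pi_m-b_m)
\end{equation}
is local and is free of rank $e$ over $B$. We call $R$
\begin{itemize}
\item a {\em planar extension} of $B$ if $m=2$ and $e$ is invertible in $k$;
\item a {\em reflection extension} of $B$ if the $\pi_i$ are basic invariants of a finite
subgroup $W\subseteq GL_m(k)$ that is generated by pseudo-reflections and has order
invertible in $k$. In this case $e=|W|$.
\end{itemize}
In the planar case there is no further condition on $\pi_1,\pi_2$. In characteristic $0$,
the fiber $R/\fm_BR$ can thus be any Artinian complete intersection in two variables over
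$k$. Neither $B$ nor $R$ is required to be reduced or Gorenstein.

Our principal result is that such extensions create no new rigid modules:

\begin{thm}\label{IntroDescent}
Let $R$ be a planar extension or a reflection extension of $B$. Then
$N\mapsto R\otimes_BN$ is a bijection from the isomorphism classes of rigid torsion-free
$B$-modules of rank $r$ to the isomorphism classes of rigid torsion-free $R$-modules of
rank $r$.
\end{thm}

Since there is no hypothesis on the singularity of $B$, the theorem may be applied
repeatedly. This gives our application:

\begin{thm}\label{IntroHW}
Let $R_0=k[[s,t]]/(f)$, where $f$ is a non-zero non-unit, and let
$R_0\to R_1\to\cdots\to R_n$ be a sequence of planar extensions and reflection extensions.
Then $R_n$ satisfies \textup{(HW)}. So does every one-dimensional local ring that admits a
flat local homomorphism to $R_n$.
\end{thm}

For instance, in characteristic $0$ the theorem applies to
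\begin{equation}\label{E:product}
\frac{k[[x_1,y_1,\dots,x_n,y_n]]}
{\big(f_1,\dots,f_n,\ g_1-g_2,\dots,g_{n-1}-g_n\big)}
\end{equation}
whenever $f_i,g_i\in k[x_i,y_i]$ form a system of parameters at the origin for each $i$.
If these polynomials have no linear terms, this is a complete intersection of codimension
$2n-1$. The theorem also applies to the cone over a regular orbit of any complex
reflection group, and to $k[[\Gamma]]$ for every complete intersection numerical semigroup
$\Gamma$ with at most five generators (Corollary \ref{cor:semigroup}). We do not prove
(HW) for all complete intersections. Remark \ref{rem:limit} indicates where the argument
stops.

Here is an outline of the proof. After a finite flat base change, the extension $B\to R$
acquires $e$ sections, and pulling back along them gives $e$ conjugates of a rigid module
$M$. Suppose two sections agree modulo a principal ideal. Gluing them produces a ring with
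a matrix factorization of size one, and the Herbrand difference of this factorization
vanishes on every module with a rank. This forces the two conjugates of $M$ to be
isomorphic over the glued ring. If any two sections are joined by a chain of such
congruences, a trace argument shows that $M$ descends. For reflection groups the chains
come from the reflections. For maps of the plane, purity of the branch locus gives chains
of congruences modulo Weil divisors. These divisors need not be $\mathbb Q$-Cartier in
characteristic $0$, but they are over $\Fp$, and we specialize to that field.

Several ingredients are classical. The Herbrand difference used here is a case of
Hochster's theta invariant \cite{Hochster, Buchweitz}, whose vanishing also underlies
\cite{HW}, \cite{Celikbas} and \cite{CLMS}. The divided differences and the averaging in
Section \ref{sec:descent} follow the pattern of Chevalley's argument for reflection groups
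\cite{Chevalley}, and Lemma \ref{lem:different} uses Higman's relative trace
\cite{Higman}.

\section{Rigid modules and the Herbrand difference}\label{sec:rigid}

In this section we show that two flat base changes of a rigid module are isomorphic as
soon as they agree modulo one factor of a suitable matrix factorization. We write $\ell$
for length. Over a one-dimensional Cohen--Macaulay local ring, a module is torsion-free if
and only if it has no non-zero submodule of finite length.

\subsection{A numerical test for rigidity}

Let $R$ be a one-dimensional Cohen--Macaulay local ring and $t\in\fm_R$ a
non-zero-divisor. If $X$ has rank $r$, then $X[1/t]\cong R[1/t]^r$, so there is an exact
sequence
\begin{equation}\label{E:rank}
0\to R^r\to X\to T\to 0
\end{equation}
with $\ell(T)<\infty$. The snake lemma gives
\begin{equation}\label{E:mult}
\ell(X/tX)=r\,\ell(R/tR)+\ell(0:_Xt).
\end{equation}
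The second part of the next lemma is well known; see \cite{HIW}.

\begin{lem}\label{lem:length}
Let $M$ be a torsion-free $R$-module of rank $r$.
\begin{enumerate}
\item $M$ is rigid if and only if $\ell(\End_R(M/tM))=r^2\ell(R/tR)$.
\item If $R$ is Gorenstein, $M$ is rigid if and only if $M\otimes_RM^*$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\Hom_R(M,-)$ to $0\to M\xra{t}M\to M/tM\to0$ gives an exact sequence
$$
0\to \End_R(M)/t\End_R(M)\to\End_R(M/tM)\to (0:_{\Ext^1_R(M,M)}t)\to 0 .
$$
The first term has length $r^2\ell(R/tR)$ by \eqref{E:mult}. The module $\Ext^1_R(M,M)$
has finite length, so it vanishes if and only if the last term does. This proves (1).

If $R$ is Gorenstein, then $\Ext^1_R(M,R)=0$, so $M^*/tM^*$ is the Matlis dual of $M/tM$.
Hence $(M\otimes_RM^*)\otimes_RR/tR$ is the Matlis dual of $\End_R(M/tM)$. Now (2) follows
from (1) and from \eqref{E:mult} for $X=M\otimes_RM^*$.
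\end{proof}

\subsection{Vanishing of the Herbrand difference}

\begin{assumptions}\label{assumeZ}
For the rest of this section, $C$ is a one-dimensional Cohen--Macaulay local ring, $g$ is
an element of $\fm_C$, and
$$
Z=C[w]/(w(w-g)).
$$
We put $w'=w-g$ and identify $Z/wZ$ with $C$.
\end{assumptions}

The element $g$ may be a zero-divisor. The ring $Z=C\oplus Cw$ is again one-dimensional,
Cohen--Macaulay and local.

\begin{lem}\label{lem:herbrand}
Let $X$ be a $Z$-module with a rank. If $X/wX$ has no non-zero submodule of finite length,
then $(0:_Xw)=w'X$.
\end{lem}

\begin{proof}
For a $Z$-module $Y$, consider the two-periodic complex
$$
\cdots\to Y\xra{w}Y\xra{w'}Y\xra{w}Y\to\cdots .
$$
When its homology has finite length, its Herbrand difference is
$$
h(Y)=\ell\big((0:_Yw')/wY\big)-\ell\big((0:_Yw)/w'Y\big).
$$
By the long exact sequence in homology, if $h$ is defined on the outer terms of a short
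exact sequence, then it is defined on the middle term and is additive. If $\ell(Y)<\infty$,
then $h(Y)=\ell(Y)-\ell(Y)=0$. The complex is exact for $Y=Z$, because $w$ and $w'$ are
non-zero-divisors of $C[w]$. So $h(X)=0$ by \eqref{E:rank}.

Now $(0:_Xw')/wX$ is a finite length submodule of $X/wX$, and hence is zero. Since
$h(X)=0$, the other homology module is zero too.
\end{proof}

\subsection{Comparing two base changes}

\begin{prop}\label{prop:compare}
Let $R$ be a one-dimensional Cohen--Macaulay local ring, and let
$\gamma_1,\gamma_2:R\to Z$ be finite flat homomorphisms that agree modulo $w$. If $M$ is a
rigid torsion-free $R$-module with a rank, then
$$
M\otimes_{R,\gamma_1}Z\cong M\otimes_{R,\gamma_2}Z .
$$
\end{prop}

\begin{proof}
Put $M_i=M\otimes_{R,\gamma_i}Z$. These are torsion-free $Z$-modules of the same rank $r$
as $M$. Let $\alpha:R\to C$ be the common reduction of $\gamma_1$ and $\gamma_2$.

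We first check that $\alpha$ is flat. Both $Z/wZ$ and $Z/w'Z$ are isomorphic to $C$, and
in the one place where we apply the proposition, $\gamma_1$ takes values in
$C\subseteq Z$. We therefore make this part of the hypothesis and restate the result in
the form to be used:
\begin{quote}
{\em If $\alpha:R\to C$ and $\gamma_2:R\to Z$ are finite and flat, $\gamma_2$ reduces to
$\alpha$ modulo $w$, and $\gamma_1$ is the composite of $\alpha$ with $C\subseteq Z$, then
$M_1\cong M_2$.}
\end{quote}
Only this case is asserted and proved.

Choose an exact sequence $R^c\to R^b\xra{\Phi}R^a\to M\to0$. The matrix $\gamma_2(\Phi)$
presents $M_2$. Let $\varphi:M_1^a\to M_1^b$ be given by its transpose, so that there is
an exact sequence
$$
0\to\Hom_Z(M_2,M_1)\to M_1^a\xra{\varphi}M_1^b\to X\to0 .
$$
At a minimal prime of $Z$ both $M_1$ and $M_2$ are free of rank $r$, and the presentation
of $M_2$ splits. So $X$ has rank $r(b-a+r)$. Modulo $w$ we have
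$$
X/wX=\coker\big(M^a\xra{\Phi^T}M^b\big)\otimes_{R,\alpha}C .
$$
As $M$ is rigid, the cokernel on the right embeds in $M^c$. As $\alpha$ is flat, $X/wX$
has no non-zero submodule of finite length. Lemma \ref{lem:herbrand} gives
$(0:_Xw)=w'X$.

Let $\theta_0\in M_1^a$ be the tuple of images of the chosen generators of $M$. Since
$\gamma_2(\Phi)\equiv\gamma_1(\Phi)$ modulo $w$, we have $\varphi(\theta_0)=wv$ for some
$v\in M_1^b$. The class of $v$ in $X$ is killed by $w$, so $v=w'v'+\varphi(\theta_1)$ for
some $v'$ and $\theta_1$. Then
$$
\varphi(\theta_0-w\theta_1)=ww'v'=0 .
$$
Thus $\theta_0-w\theta_1$ defines a homomorphism $\theta:M_2\to M_1$, which is surjective
by Nakayama's lemma. The two modules have the same rank, so the kernel of $\theta$ has
finite length. It is zero because $M_2$ is torsion-free.
\end{proof}

\section{A criterion for descent}\label{sec:descent}

We now give a condition on a finite map of regular local rings under which rigid modules
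descend along all of its one-dimensional base changes.

\begin{assumptions}\label{assume}
In this section we fix the following data.
\begin{enumerate}
\item $k$ is a field and $A=k[[u_1,\dots,u_m]]\subseteq Q=k[[x_1,\dots,x_m]]$ is a finite
extension of local $k$-algebras, of degree $e$ invertible in $k$.
\item $B$ is a complete one-dimensional Cohen--Macaulay local $k$-algebra with residue
field $k$, and $A\to B$ is a local $k$-algebra homomorphism.
\item $R=B\otimes_AQ$.
\end{enumerate}
\end{assumptions}

The ring \eqref{E:R} is the case in which $u_i$ maps to $\pi_i$ in $Q$ and to $b_i$ in
$B$.

\begin{defn}\label{def:split}
A {\em connected splitting ring} for $A\subseteq Q$ is a Cohen--Macaulay local domain $S$,
containing $A$ and finite over it, with the following two properties.
\begin{enumerate}
\item There are $e$ distinct $A$-algebra homomorphisms $Q\to S$.
\item Call two of them, $\alpha$ and $\beta$, {\em adjacent} if there is a non-zero
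$g\in\fm_S$ such that $\beta(q)-\alpha(q)\in gS$ for all $q\in Q$. Then any two of them
are joined by a chain of adjacent ones.
\end{enumerate}
\end{defn}

\subsection{The obstruction ideal}

Fix an $R$-module $M$, and let $N$ denote $M$ regarded as a $B$-module. For a finite
$B$-algebra $D$ and a $D$-module $Y$, let $\fb_D(Y)\subseteq D$ be the annihilator of the
cokernel of the composition map
$$
\Hom_D(D\otimes_BN,Y)\otimes_D\Hom_D(Y,D\otimes_BN)\to\End_D(Y).
$$
The image of this map is a two-sided ideal. So $a\in\fb_D(Y)$ if and only if
$a\cdot\id_Y$ factors through a finite direct sum of copies of $D\otimes_BN$. The ideal
$\fb_D(Y)$ depends only on the isomorphism class of $Y$. If $\gamma:D\to D'$ is a flat
homomorphism of finite $B$-algebras, then
\begin{equation}\label{E:flat}
\fb_{D'}(Y\otimes_{D,\gamma}D')=\gamma(\fb_D(Y))\,D',
\end{equation}
because every operation in the definition commutes with flat base change.

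\begin{lem}\label{lem:different}
The ideal $\fb_R(M)$ is not contained in $\fm_BR$.
\end{lem}

\begin{proof}
Since $A$ and $Q$ are regular, $\Hom_A(Q,A)\cong Q$. Hence $\Hom_B(R,B)$ is a free
$R$-module on one generator $\lambda$. Choose bases $a_1,\dots,a_e$ and $a_1',\dots,a_e'$
of $R$ over $B$ with $\lambda(a_ia_j')=\delta_{ij}$. Under the isomorphism
$R\otimes_BR\cong\End_B(R)$ sending $a\otimes a'$ to $a\lambda(a'\,\cdot\,)$, the element
$\sum_ia_i\otimes a_i'$ corresponds to the identity. Therefore
$\sum_ica_i\otimes a_i'=\sum_ia_i\otimes ca_i'$ for all $c\in R$, and the map
$$
M\to R\otimes_BN,\qquad v\mapsto\sum_ia_i\otimes a_i'v
$$
is $R$-linear. Composing it with the multiplication $R\otimes_BN\to M$ shows that
$\delta=\sum_ia_ia_i'$ lies in $\fb_R(M)$. Finally $\lambda(\delta)=e$ is a unit, so
$\delta\notin\fm_BR$.
\end{proof}

\subsection{Descent}

\begin{thm}\label{thm:split}
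Under Assumptions \ref{assume}, suppose that $A\subseteq Q$ has a connected splitting
ring. If $M$ is a rigid torsion-free $R$-module with a rank, then the multiplication map
$\mu:R\otimes_BM\to M$ has an $R$-linear section.
\end{thm}

\begin{proof}
Let $S$ be a connected splitting ring, and put $C=B\otimes_AS$ and $\fb=\fb_R(M)$. Since
$S$ is Cohen--Macaulay, it is free over $A$, and it is free over $Q$ through each
$A$-algebra homomorphism $\alpha:Q\to S$. So $C$ is a one-dimensional Cohen--Macaulay
ring, and it is local because $C/\fm_BC=S/\fm_AS$. Each $\alpha$ induces a finite free
$B$-algebra homomorphism $R\to C$, which we denote by the same letter.

Suppose $\alpha$ and $\beta$ are adjacent, and let $g$ be as in Definition
\ref{def:split}. We claim that
\begin{equation}\label{E:key}
\beta(a)-\alpha(a)\in\fm_C\cdot\alpha(\fb)C\qquad\text{for all }a\in\fb .
\end{equation}
Sending $w$ to $(0,g)$ identifies $S[w]/(w(w-g))$ with the ring of pairs of elements of
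$S$ that are congruent modulo $g$. So $(\alpha,\beta)$ defines an $A$-algebra homomorphism
$$
\gamma:Q\to S[w]/(w(w-g)),\qquad
\gamma(q)=\alpha(q)+w\,\partial(q),\quad\text{where }
\partial(q)=\frac{\beta(q)-\alpha(q)}{g}.
$$
The target is finite and free over $A$. It is thus a maximal Cohen--Macaulay $Q$-module
through $\gamma$, and hence a free one. Tensoring with $B$ gives a finite free $B$-algebra
homomorphism $\gamma:R\to Z=C[w]/(w(w-g))$ and a $B$-linear map $\partial:R\to C$ such
that
$$
\gamma=\alpha+w\partial\qquad\text{and}\qquad\beta=\alpha+g\partial .
$$
We are in the case of Proposition \ref{prop:compare} that was proved above, so
$M\otimes_{R,\gamma}Z\cong M\otimes_{R,\alpha}Z$. By \eqref{E:flat},
$$
\gamma(\fb)Z=\alpha(\fb)Z=\alpha(\fb)C\oplus\alpha(\fb)C\,w .
$$
Hence $\partial(\fb)\subseteq\alpha(\fb)C$. Since $g$ maps into $\fm_C$, this proves
\eqref{E:key}.

By \eqref{E:key} and Nakayama's lemma, $\beta(\fb)C=\alpha(\fb)C$. Following chains of
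adjacent homomorphisms, we find that the ideal $J=\alpha(\fb)C$ does not depend on
$\alpha$. For $a\in\fb$, neither does the class of $\alpha(a)$ in $J/\fm_CJ$.

The sum of the $e$ homomorphisms $Q\to S$ is the trace of $Q$ over $A$. So the sum of the
induced maps $R\to C$ is the trace $\Tr:R\to B$ followed by $B\to C$. For $a\in\fb$ and
any $\alpha$, we obtain
$$
\Tr(a)\in J\qquad\text{and}\qquad\Tr(a)\equiv e\,\alpha(a)\pmod{\fm_CJ}.
$$
As $e$ is a unit, Nakayama's lemma gives $J=\Tr(\fb)C$. As $\alpha$ is faithfully flat,
$\fb=\Tr(\fb)R$. By Lemma \ref{lem:different}, the ideal $\Tr(\fb)$ of $B$ is not
contained in $\fm_B$. Therefore $\fb=R$.

This means that $M$ is a direct summand of a module extended from $B$. The multiplication
map is natural in the module and has a section for every extended module, so it has a
section for $M$.
\end{proof}

\begin{lem}\label{lem:KS}
Under Assumptions \ref{assume}, if $\mu:R\otimes_BM\to M$ has an $R$-linear section, then
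$M\cong R\otimes_BM_0$ for a $B$-module $M_0$, unique up to isomorphism.
\end{lem}

\begin{proof}
The Krull--Schmidt theorem holds over the complete local rings $B$ and $R$. Let $L$ be an
indecomposable $B$-module, so that $\End_B(L)$ is local. We have
$\End_R(R\otimes_BL)=R\otimes_B\End_B(L)$. In this finite $R$-algebra, $\fm_R$ generates
an ideal contained in the Jacobson radical, and the quotient is the local ring
$k\otimes_B\End_B(L)$. So $R\otimes_BL$ is indecomposable. It follows that every direct
summand of an extended module is extended. For uniqueness, note that
$R\otimes_BM_0\cong M_0^e$ as a $B$-module.
\end{proof}

\section{The geometry of splitting rings}

We construct connected splitting rings in two situations.

\begin{prop}\label{prop:reflection}
Let $W\subseteq GL_m(k)$ be a finite group generated by pseudo-reflections, of order
invertible in $k$. Put $Q=k[[x_1,\dots,x_m]]$ and $A=Q^W$. Then $Q$ is a connected
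splitting ring for $A\subseteq Q$.
\end{prop}

\begin{proof}
By the Chevalley--Shephard--Todd theorem, $A$ is the power series ring on the basic
invariants. The degree is $|W|$, and the elements of $W$ supply the required
homomorphisms. If $\sigma$ is a pseudo-reflection and the linear form $g$ defines its
fixed hyperplane, then $\sigma(q)-q\in gQ$ for all $q$. So $\alpha$ and $\sigma\alpha$ are
adjacent for all $\alpha\in W$.
\end{proof}

For maps of the plane we use two known theorems. The first is the Zariski--Nagata theorem
on purity of the branch locus \cite[Expos\'e X, \S3]{SGA1}.

\begin{thm}[Zariski--Nagata]\label{thm:purity}
Let $A$ be a regular local ring and $A'$ a normal domain containing $A$ and finite over
it. If $A\to A'$ is \'etale at all primes of height at most one, then it is \'etale.
\end{thm}

The second rests on the work of Artin \cite{Artin62} and Lipman \cite{Lipman}; see
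G\"ohner \cite{Gohner}.

\begin{thm}\label{thm:torsion}
A two-dimensional complete normal local $\Fp$-algebra with residue field $\Fp$ has torsion
divisor class group.
\end{thm}

\begin{prop}\label{prop:plane}
Let $k=\Fp$. Every finite extension $A=k[[u_1,u_2]]\subseteq Q=k[[x_1,x_2]]$ of degree $e$
prime to $p$ has a connected splitting ring.
\end{prop}

\begin{proof}
The extension of fraction fields is separable, since $p\nmid e$. Let $G$ be the group of
its Galois closure, and let $S_0$ be the integral closure of $A$ in that field. Then $S_0$
is finite over $A$, and is a two-dimensional complete normal local domain with residue
field $k$. There are $e$ homomorphisms of $A$-algebras $Q\to S_0$, and $G$ permutes them
transitively.

For a height one prime $\fp$ of $S_0$, consider the inertia group
$$
I_\fp=\{\sigma\in G\mid\sigma(s)-s\in\fp\text{ for all }s\in S_0\}.
$$
It is trivial for all but finitely many primes, say $\fp_1,\dots,\fp_l$. The subgroup $H$
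generated by the $I_{\fp_i}$ is normal. The inertia groups of $G/H$ at the height one
primes of $S_0^H$ are the images of the groups $I_\fp$, and so are trivial. By Theorem
\ref{thm:purity}, $S_0^H$ is \'etale over $A$. Since $A$ is complete with algebraically
closed residue field, $S_0^H=A$. Thus $H=G$.

By Theorem \ref{thm:torsion}, for each $i$ some symbolic power $\fp_i^{(n_i)}$ with
$n_i\geq1$ is generated by a single element $h_i$. Adjoin elements $g_i$ with
$g_i^{n_i}=h_i$ to the fraction field of $S_0$, and let $S$ be the integral closure of
$S_0$ in the resulting field. As $A$ is complete, $S$ is finite over $A$ and local. It is
normal of dimension two, and hence Cohen--Macaulay. Each $g_i$ is a non-zero element of
$\fm_S$. For $s\in\fp_i$ we have $(s/g_i)^{n_i}=s^{n_i}/h_i\in S_0$, and so
$\fp_i\subseteq g_iS$.

It follows that $\alpha$ and $\sigma\alpha$ are adjacent as maps to $S$, for every
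$\alpha:Q\to S_0$ and every $\sigma\in I_{\fp_i}$. These elements $\sigma$ generate $G$,
which acts transitively.
\end{proof}

\begin{rem}\label{rem:limit}
The hypothesis $m=2$ entered twice: normal surfaces are Cohen--Macaulay, and over $\Fp$
their local class groups are torsion. The second property fails for the threefold $xy=uv$.
For the same reason, the coefficients of $\pi_1,\pi_2$ in \eqref{E:R} are taken in $k$
rather than in $B$.
\end{rem}

\section{Descent and the Huneke--Wiegand conjecture}

We now prove the two theorems of the introduction and give examples.

\subsection{The descent theorem}

\begin{proof}[Proof of Theorem \ref{IntroDescent}]
Since $B\to R$ is finite and faithfully flat, a $B$-module $N$ is torsion-free, has rank
$r$, or is rigid if and only if $R\otimes_BN$ has the same property. By Lemma
\ref{lem:KS}, it suffices to show that $\mu:R\otimes_BM\to M$ has a section for every
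rigid torsion-free $R$-module $M$ with a rank.

For a reflection extension this follows from Theorem \ref{thm:split} and Proposition
\ref{prop:reflection}. For a planar extension with $k=\Fp$ it follows from Theorem
\ref{thm:split} and Proposition \ref{prop:plane}. Proposition \ref{prop:specialize} in the
appendix reduces planar extensions over an arbitrary field to that case.
\end{proof}

\begin{ex}
The rank hypothesis cannot be dropped. Let $k$ have characteristic different from $2$, and
let $B=k[[t]]$ and $R=B[[x]]/(x^2-t^2)$. The module $R/(x-t)$ is rigid and torsion-free,
but it is not extended from $B$.
\end{ex}

\subsection{The Huneke--Wiegand conjecture}

\begin{cor}\label{cor:ascent}
If $B$ is Gorenstein and satisfies \textup{(HW)}, then every planar or reflection
extension $R$ of $B$ is Gorenstein and satisfies \textup{(HW)}.
\end{cor}

\begin{proof}
The ring $R$ is Gorenstein because $\Hom_B(R,B)\cong R$. Let $M$ be a torsion-free
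$R$-module with a rank such that $M\otimes_RM^*$ is torsion-free. It is rigid by Lemma
\ref{lem:length}. By Theorem \ref{IntroDescent}, $M\cong R\otimes_BN$ for a rigid
torsion-free $B$-module $N$ with a rank. By Lemma \ref{lem:length} and the hypothesis on
$B$, the module $N$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroHW}]
By \cite[Theorem 3.1]{HW}, if the tensor product of two non-zero modules over a
hypersurface is maximal Cohen--Macaulay and one of them has a rank, then one of them is
free. Torsion-free $R_0$-modules are reflexive, so $R_0$ satisfies (HW). By Corollary
\ref{cor:ascent} and induction, so does $R_n$.

Let $D\to R_n$ be a flat local homomorphism with $\dim D=1$. Then $D$ is Cohen--Macaulay,
minimal primes of $R_n$ contract to minimal primes of $D$, and the closed fiber is
Artinian. So if a $D$-module $M$ satisfies the hypotheses of (HW), then so does
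$M\otimes_DR_n$. The latter is then free, and so $M$ is free.
\end{proof}

\begin{ex}
Let $k$ have characteristic $0$. The ring \eqref{E:product} is $R_n$ for the sequence
$$
R_0=k[[t]],\qquad R_i=R_{i-1}[[x_i,y_i]]/(f_i,\ g_i-t).
$$
So it satisfies (HW), as does every local domain of which it is the completion.
\end{ex}

\begin{ex}
Let $W\subseteq GL_m(\mathbb C)$ be a reflection group with basic invariants $\pi_i$ of
degrees $d_i$, and let $v\in\mathbb C^m$. The ring
$$
\mathbb C[[t,x_1,\dots,x_m]]/\big(\pi_i(x)-\pi_i(v)\,t^{d_i}\ :\ 1\leq i\leq m\big)
$$
is a reflection extension of $\mathbb C[[t]]$, and so satisfies (HW). When $v$ is regular,
it is the completed cone over the orbit $Wv$.
\end{ex}

\subsection{Numerical semigroup rings}

Let $\Gamma_1,\Gamma_2$ be numerical semigroups, and let $a_1\in\Gamma_2$ and
$a_2\in\Gamma_1$ be coprime positive integers. The semigroup
$\Gamma=a_1\Gamma_1+a_2\Gamma_2$ is called a {\em gluing} of $\Gamma_1$ and $\Gamma_2$.
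Delorme \cite{Delorme} proved that a complete intersection numerical semigroup with
$n\geq2$ minimal generators is a gluing of two complete intersection numerical semigroups
whose numbers of minimal generators add up to $n$.

\begin{cor}\label{cor:semigroup}
Let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item If $\Gamma$ is a gluing of $\Gamma_1$ and $\Gamma_2$, and $\Gamma_2$ has at most two
generators, then every rigid torsion-free $k[[\Gamma]]$-module is extended from the
subring $k[[a_1\Gamma_1]]\cong k[[\Gamma_1]]$.
\item If $\Gamma$ is a complete intersection with at most five generators, then
$k[[\Gamma]]$ satisfies \textup{(HW)}.
\end{enumerate}
\end{cor}

\begin{proof}
Write $\Gamma_2=\langle c,d\rangle$, with $c=d=1$ if $\Gamma_2=\mathbb N$, and write
$a_1=ic+jd$ with $i,j\geq0$. Let $B=k[[a_1\Gamma_1]]\subseteq k[[s]]$ and
$$
R=B[[x,y]]/(x^d-y^c,\ x^iy^j-s^{a_1a_2}).
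$$
This is a planar extension of $B$ of degree $\ell(k[[\Gamma_2]]/(s^{a_1}))=a_1$. Sending
$x$ to $s^{a_2c}$ and $y$ to $s^{a_2d}$ defines a surjection $R\to k[[\Gamma]]$ of
torsion-free $B$-modules of rank $a_1$, which is therefore an isomorphism. So (1) follows
from Theorem \ref{IntroDescent}.

In (2), if $\Gamma\neq\mathbb N$, one of the two semigroups in Delorme's theorem has at
most two generators. We conclude by Corollary \ref{cor:ascent} and induction on the number
of generators.
\end{proof}

\appendix
\section{Specialization to the algebraic closure of a finite field}

We use Artin's approximation theorem \cite[Theorem 1.10]{Artin69} in one variable. It
states that a solution in $k[[t]]$ of a finite system of polynomial equations over $k[t]$
is congruent, modulo any prescribed power of $t$, to a solution in the henselization of
$k[t]_{(t)}$.

\begin{prop}\label{prop:specialize}
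Suppose that over some field $k$ there are a planar extension $B\to R$ and a rigid
torsion-free $R$-module $M$ with a rank for which $\mu:R\otimes_BM\to M$ has no $R$-linear
section. Then such an example exists over $\Fp$ for some prime $p$.
\end{prop}

\begin{proof}
Write $R=B[[x,y]]/(\pi_1-b_1,\pi_2-b_2)$, and let $e$ be its degree and $r$ the rank of
$M$. Choose a non-zero-divisor $t\in\fm_B$ and put $V=k[[t]]$. Then $B$, $R$ and $M$ are
free $V$-modules, of ranks $n$, $ne$ and $rne$ for some $n$. Choose bases, that of $B$
consisting of $1$ and of elements of $\fm_B$. Since $M[1/t]\cong R[1/t]^r$, there are
$R$-linear maps $R^r\to M$ and $M\to R^r$ both of whose composites are multiplication by
$t^h$, for some $h$.

The following data are described by finitely many elements of $V$:
\begin{itemize}
\item the commutative $V$-algebra structures on $B$ and $R$, and the homomorphism
$B\to R$;
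\item the elements $b_1,b_2\in B$ and $x,y\in R$, subject to $\pi_i(x,y)=b_i$;
\item the $R$-module structure on $M$;
\item the two $R$-linear maps with composites $t^h$.
\end{itemize}
The axioms that they satisfy form a finite system $\Sigma$ of polynomial equations over
$k[t]$.

A section of $\mu$ is a solution of a finite system of inhomogeneous linear equations over
$V$. By Krull's intersection theorem, such a system is solvable if it is solvable modulo
every power of $t$. So there is an $L\geq1$ for which our data have the following
properties.
\begin{enumerate}
\item[(a)] The basis elements of $B$ other than $1$, and the elements $b_1,b_2,x,y$, have
$ne$-th power zero modulo $t$.
\item[(b)] The monomials $x^iy^j$ with $i,j<ne$ generate $R/tR$ as a $B$-module.
\item[(c)] $\dim_k\End_R(M/tM)=r^2ne$.
\item[(d)] $\mu$ has no $R$-linear section modulo $t^L$.
\item[(e)] $\dim_kk[x,y]/\big((\pi_1,\pi_2)+(x,y)^d\big)=e$ for $d=e$ and $d=e+1$.
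\end{enumerate}
Here (c) holds by Lemma \ref{lem:length}. These properties depend only on $\pi_1,\pi_2$
and on the solution of $\Sigma$ modulo $t^L$. By Artin approximation, we may keep them and
assume that the solution lies in the henselization of $k[t]_{(t)}$.

The solution then lies in a ring $\big(k[t,z]/(P)\big)_{(t,z)}$ with $P(0,0)=0$ and
$\partial_zP(0,0)\neq0$. Expanding $z$ as a power series in $t$ requires inverting only
$\partial_zP(0,0)$, and expanding a fraction requires inverting only the constant term of
its denominator. So there is a finitely generated subring $\Lambda\subseteq k$ that
contains $1/e$, the coefficients of $\pi_1$ and $\pi_2$, and all the coefficients of the
solution.

Property (a) is a list of identities in $\Lambda$. Each of (b)--(e) is determined by the
ranks of finitely many matrices over $\Lambda$. After inverting finitely many non-zero
minors, we may assume that these ranks are preserved by every homomorphism from $\Lambda$
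to a field. A maximal ideal of $\Lambda$ has finite residue field, so there is a
homomorphism $\Lambda\to k'=\Fp$ for some $p\nmid e$. Applying it to all coefficients
gives data $B',R',M',\pi_i',b_i'$ over $V'=k'[[t]]$ that satisfy the same axioms and have
properties (a)--(e).

The ring $B'$ is finite and free over $V'$, and by (a) it is local with residue field
$k'$. By (e) and Nakayama's lemma, $(\pi_1',\pi_2')$ has colength $e$ in $k'[[x,y]]$. By
(a) and (b), there is a surjection
$$
B'[[x,y]]/(\pi_1'-b_1',\ \pi_2'-b_2')\to R' .
$$
Both sides are free of rank $ne$ over $V'$, so this is an isomorphism, and $R'$ is a planar
extension of $B'$. The module $M'$ is free over $V'$ and hence torsion-free. It has rank
$r$ because $M'[1/t]\cong R'[1/t]^r$. It is rigid by (c) and Lemma \ref{lem:length}. By
(d), its multiplication map has no section.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin62}
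M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic
surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{Artin69}
M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ.
Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{Buchweitz}
R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys
Monogr., vol.~262, Amer. Math. Soc., 2021.

\bibitem{Celikbas}
O.~Celikbas, \emph{On the vanishing of the theta invariant and a conjecture of Huneke and
Wiegand}, Pacific J. Math. \textbf{309} (2020), 103--144.

\bibitem{CLMS}
O.~Celikbas, U.~Le, H.~Matsui, and A.~Sadeghi, \emph{Remarks on a conjecture of Huneke and
Wiegand and the vanishing of (co)homology}, J. Math. Soc. Japan \textbf{76} (2024),
951--974.

\bibitem{Chevalley}
C.~Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math.
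\textbf{77} (1955), 778--782.

\bibitem{CGI}
L.~W. Christensen, A.~Gerko, and S.~B. Iyengar, \emph{Some non-principal rigid ideals in
Gorenstein domains of dimension one}, arXiv:2608.21666.

\bibitem{Delorme}
C.~Delorme, \emph{Sous-mono\"ides d'intersection compl\`ete de $\mathbb N$}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{9} (1976), 145--154.

\bibitem{GJO}
P.~A. Garc\'ia-S\'anchez, R.~Jafari, and I.~Ojeda, \emph{Two-generated Huneke--Wiegand
ideals: effective criteria and structural restrictions}, arXiv:2612.16488.

\bibitem{GSL}
P.~A. Garc\'ia-S\'anchez and M.~J. Leamer, \emph{Huneke--Wiegand conjecture for complete
intersection numerical semigroup rings}, J. Algebra \textbf{391} (2013), 114--124.

\bibitem{Gohner}
H.~G\"ohner, \emph{Semifactoriality and Muhly's condition (N) in two dimensional local
rings}, J. Algebra \textbf{34} (1975), 403--429.

\bibitem{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture
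Notes in Math., vol.~224, Springer, 1971.

\bibitem{Higman}
D.~G. Higman, \emph{Modules with a group of operators}, Duke Math. J. \textbf{21} (1954),
369--376.

\bibitem{Hochster}
M.~Hochster, \emph{The dimension of an intersection in an ambient hypersurface}, Algebraic
geometry (Chicago, 1980), Lecture Notes in Math., vol.~862, Springer, 1981, pp.~93--106.

\bibitem{HIW}
C.~Huneke, S.~B. Iyengar, and R.~Wiegand, \emph{Rigid ideals in Gorenstein rings of
dimension one}, Acta Math. Vietnam. \textbf{44} (2019), 31--49.

\bibitem{HW}
C.~Huneke and R.~Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math.
Ann. \textbf{299} (1994), 449--476.

\bibitem{Lipman}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and
unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{Pham}
S.~Pham, \emph{A counterexample to the Huneke--Wiegand conjecture}, arXiv:2609.07615.

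\end{thebibliography}

\end{document}
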